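\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[a4paper,margin=2.6cm]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\curl}{curl}
\newcommand{\e}{\varepsilon}
\newcommand{\weak}{\rightharpoonup}
\newcommand{\R}{\mathbb{R}}
\newcommand{\diff}{\,\mathrm{d}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bxi}{\boldsymbol{\xi}}
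\newcommand{\bzeta}{\boldsymbol{\zeta}}
\newcommand{\btau}{\boldsymbol{\tau}}
\newcommand{\bgamma}{\boldsymbol{\gamma}}

\begin{document}

\title{Linear Models of a Stiffened Plate:\\ a Short Proof of $\Gamma$-convergence in All Regimes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study a homogeneous, isotropic, linearly elastic plate of thickness $\e$ that carries a stiffener of width $\e^w$ and height $\e^h$. Picchi Scardaoni and Paroni showed that twenty-three limit problems arise as $\e$ tends to zero, according to the values of $w$ and $h$. They proved the liminf inequality for all of them and gave recovery sequences for three. We give a short, self-contained proof of their $\Gamma$-convergence theorem. The torsion angle is controlled by one compatibility identity, and the recovery sequence comes from one construction, which works in all twenty-three cases.
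\end{abstract}

\section{Introduction}

Plates reinforced by slender ribs are basic components of aircraft, ships and bridges. Engineers describe them by attaching a beam model to a plate model along a line. Which displacements and rotations are transmitted across that line depends on the relative size of the two bodies, and should be deduced from three-dimensional elasticity.

A natural tool for this is $\Gamma$-convergence \cite{DGF,DM}, which identifies a limit energy in such a way that minimizers converge. It has been applied to linearly elastic plates and rods in \cite{ABP} and to thin-walled beams in \cite{FMP}. The asymptotic theory of junctions was developed in \cite{CLN,LeDret}. Junctions between a plate and a rod are studied in \cite{Gruais,GMMMS}, and plates with a periodic array of stiffeners in \cite{LW}.

The work closest to ours is that of Picchi Scardaoni and Paroni \cite{PSP}, where an earlier study by Aufranc is also discussed. They consider a plate with one stiffener, whose width and height scale independently, and find twenty-three limit problems. Their main result \cite[Theorem 6.1]{PSP} consists of a liminf inequality, valid in every case, and of recovery sequences for three cases, each built separately. They expect recovery sequences to exist in the other twenty. (Numbering and comparisons refer to the arXiv version of \cite{PSP}.) We know of no other proof of this result.

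Here we prove the theorem in all twenty-three cases. The setting, the scalings and the limit problems are those of \cite{PSP}, but no result of that paper is used. The proof rests on three observations.

First, the gradient of the torsion angle is a combination of first derivatives of the strain. This one identity gives the compactness of the angle, its regularity, its boundary condition and the lower bound for the torsional energy. It replaces the Korn inequality on thin domains, the projection on rigid motions of the cross-section and the auxiliary angle used in \cite[Section 5.2]{PSP}. The identity is classical: it underlies the proof of Korn's inequality in \cite{DL}, and its axial component appears in \cite{FMP} and \cite[Lemma 6.2]{PSP}.

Second, the four junction conditions all follow from one elementary trace lemma in $L^2$, of the kind used in \cite{LeDret}.

Third, a Kirchhoff--Love displacement that is polynomial in the direction across the stiffener is also, up to warping and vertical contraction, a beam displacement. We use one such field on the whole body, so that nothing has to be glued. The regime enters only through four amplitudes and the choice of the warping function. This develops the constructions for cases ii) and iii) in \cite{PSP}, where the field of one body is prolonged into the other. The remaining corrections vanish on the junction and are added by linearity and density, as is usual for correctors (see, for instance, \cite{GMMMS}).

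Sections \ref{sec:notation} and \ref{sec:setting} fix the notation and the problem. Section \ref{sec:scaled} contains the scaling and the compactness lemma, and Section \ref{sec:junction} the junction conditions. The $\Gamma$-convergence theorem is stated and proved in Section \ref{sec:limit}. In Section \ref{sec:minima} we deduce the strong convergence of minimizers.

\section{Notation}\label{sec:notation}

Vectors and tensors are written in bold, $\be_1,\be_2,\be_3$ is the canonical basis of $\R^3$, and $\Sym$ is the space of symmetric tensors. We write $\bE\bv$ and $\bW\bv$ for the symmetric and skew parts of $\nabla\bv$; thus $2(\bW\bv)_{32}=\partial_2v_3-\partial_3v_2$. The indices $\alpha,\beta$ range over $\{1,2\}$ and $a$ over $\{2,3\}$; these are the only indices summed when repeated. A prime denotes the derivative of a function of the first coordinate.

We set $I:=(-L,L)$. The subscript in $W^{1,2}_D$ indicates functions that vanish on the face where the first coordinate equals $L$, while $W^{-1,2}$ is the dual of the space of $W^{1,2}$ functions that vanish on the whole boundary. The parameter $\e$ runs through an arbitrary sequence decreasing to zero. We write $A\lesssim B$ if $A\le CB$ with $C$ independent of $\e$, and we use $\to$ and $\weak$ for strong and weak convergence.

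We shall need two classical inequalities, and only on fixed rectangular boxes $S$. Korn's inequality \cite[Chapter III]{DL} states that
\begin{equation}\label{korn}
\|\bv\|_{W^{1,2}(S)}\lesssim\|\bE\bv\|_{L^2(S)}\qquad\text{for all }\bv\in W^{1,2}_D(S,\R^3).
\end{equation}
Ne\v{c}as' inequality \cite[Section I.2]{GR}, \cite{ACM} states that $\|g-\bar g\|_{L^2(S)}\lesssim\|\nabla g\|_{W^{-1,2}(S)}$ for all $g\in L^2(S)$, where $\bar g$ is the mean value of $g$. If $g$ vanishes on a fixed nonempty open subset of $S$, then $|\bar g|\lesssim\|g-\bar g\|_{L^2(S)}$, and so
\begin{equation}\label{necas}
\|g\|_{L^2(S)}\lesssim\|\nabla g\|_{W^{-1,2}(S)}.
\end{equation}

\section{General Setting}\label{sec:setting}

Let $L,T,W,H$ be positive numbers with $W<L$, and let $w>0$ and $0<h<1$. The plate and the stiffener occupy the boxes
\[
\hat\Omega_\e:=I\times I\times(0,\e T),\qquad
\check\Omega_\e:=I\times(-\e^wW,\e^wW)\times(0,\e^hH).
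\]
We take $\e$ so small that $\e T<\e^hH$ and $\e<1$. The two boxes then overlap in the junction region $\Omega_{J\e}:=I\times(-\e^wW,\e^wW)\times(0,\e T)$. Points of $\Omega_\e:=\hat\Omega_\e\cup\check\Omega_\e$ are denoted by $y$. The body is clamped at $y_1=L$, so the admissible displacements form the space $\mathcal A_\e:=W^{1,2}_D(\Omega_\e,\R^3)$. Equivalently, an admissible displacement is a pair of $W^{1,2}_D$ fields, one on each box, that agree on $\Omega_{J\e}$.

The stored energy, divided by $\e$, is
\[
\mathcal W_\e(\bu):=\frac1\e\int_{\Omega_\e}f(\bE\bu)\diff y,\qquad
f(\mathbf A):=\mu|\mathbf A|^2+\frac\lambda2(\tr\mathbf A)^2 .
\]
We assume $\mu>0$ and $3\lambda+2\mu>0$, so that $f$ is positive definite on $\Sym$. The Young modulus and the Poisson ratio are $\mathsf E:=\mu(2\mu+3\lambda)/(\mu+\lambda)$ and $\nu:=\lambda/(2\lambda+2\mu)$. Finally, we set
\[
k:=\tfrac12(w+h-1),\qquad M:=\max\{w,h\},\qquad m:=\min\{w,h\}.
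\]

\section{The Scaled Problem}\label{sec:scaled}

Let $\hat\omega:=I\times I$ and $\check\omega:=(-W,W)\times(0,H)$. The fixed domains $\hat\Omega:=\hat\omega\times(0,T)$ and $\check\Omega:=I\times\check\omega$, whose points are denoted by $x$, are mapped onto the plate and the stiffener by
\[
\hat\bQ_\e:=\diag(1,1,\e),\qquad\check\bQ_\e:=\diag(1,\e^w,\e^h).
\]
With $\bu_\e\in\mathcal A_\e$ we associate scaled displacements, scaled strains and a torsion angle:
\[
\begin{aligned}
\hat\bu_\e(x)&:=\hat\bQ_\e\bu_\e(\hat\bQ_\e x),&
\hat\bE_\e(x)&:=(\bE\bu_\e)(\hat\bQ_\e x),\\
\check\bu_\e(x)&:=\e^k\check\bQ_\e\bu_\e(\check\bQ_\e x),&
\check\bE_\e(x)&:=\e^k(\bE\bu_\e)(\check\bQ_\e x),
\end{aligned}
\]
\[
\vartheta_\e(x):=\e^{k+M}(\bW\bu_\e)_{32}(\check\bQ_\e x)=\e^{-m}(\bW\check\bu_\e)_{32}(x).
\]
(Our $\check\bu_\e$ and $\check\bE_\e$ include the factor $\e^k$, which is written separately in \cite{PSP}.) We regard $U_\e:=(\hat\bu_\e,\check\bu_\e,\vartheta_\e)$ and $(\hat\bE_\e,\check\bE_\e)$ as elements of the Hilbert spaces
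\[
X:=W^{1,2}_D(\hat\Omega,\R^3)\times W^{1,2}_D(\check\Omega,\R^3)\times L^2(\check\Omega),\qquad
Y:=L^2(\hat\Omega,\Sym)\times L^2(\check\Omega,\Sym).
\]
A change of variables gives
\begin{equation}\label{energy}
\mathcal W_\e(\bu_\e)=\int_{\hat\Omega}\hat\chi_\e f(\hat\bE_\e)\diff x+\int_{\check\Omega}\check\chi_\e f(\check\bE_\e)\diff x,
\end{equation}
where the weights $\hat\chi_\e,\check\chi_\e$ equal $1/2$ on the preimages of $\Omega_{J\e}$ and $1$ elsewhere. Both weights tend to $1$ almost everywhere, since $w>0$ and $h<1$. In particular, the energies are bounded if and only if the scaled strains are bounded in $Y$.

Fields on $\check\Omega$ will be extended by zero to $\check\Omega^+:=(-L,2L)\times\check\omega$. Because of the clamping, $\check\bu_\e$ remains of class $W^{1,2}$. The chain rule and the identity
\[
\partial_j(\bW\bv)_{32}=\partial_2(\bE\bv)_{j3}-\partial_3(\bE\bv)_{j2}\qquad(j=1,2,3),
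\]
which holds for every distribution $\bv$, give
\begin{equation}\label{ident}
\begin{gathered}
\bE\hat\bu_\e=\hat\bQ_\e\hat\bE_\e\hat\bQ_\e,\qquad
\bE\check\bu_\e=\check\bQ_\e\check\bE_\e\check\bQ_\e,\\
\nabla\vartheta_\e=\check\bQ_\e\big(\e^{h-m}\partial_2\check\bE_\e\be_3-\e^{w-m}\partial_3\check\bE_\e\be_2\big)\quad\text{in }\check\Omega^+.
\end{gathered}
\end{equation}
We also record that
\begin{equation}\label{d2u3}
\e^{-m}\partial_2\check u_{3\e}=\vartheta_\e+\e^M\check E_{23\e}.
\end{equation}
To express the limit of \eqref{ident} we define, for $\bgamma=(\gamma_2,\gamma_3)$,
\[
\curl_0\bgamma:=\begin{cases}
\partial_2\gamma_3&\text{if }w>h,\\
\partial_2\gamma_3-\partial_3\gamma_2&\text{if }w=h,\\
-\partial_3\gamma_2&\text{if }w<h.
\end{cases}
\]

For $\bxi\in\Xi:=W^{1,2}(\hat\omega)^2\times W^{2,2}(\hat\omega)$, let
\[
\bK\bxi(x):=(\xi_1-x_3\partial_1\xi_3,\ \xi_2-x_3\partial_2\xi_3,\ \xi_3).
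\]
The Kirchhoff--Love space $KL$ consists of the fields $\hat\bu=\bK\hat\bxi$ that belong to $W^{1,2}_D(\hat\Omega,\R^3)$. The Bernoulli--Navier space $BN$ consists of the fields of $W^{1,2}_D(\check\Omega,\R^3)$ of the form $\check\bu=(\check\xi_1-x_a\check\xi_a',\check\xi_2,\check\xi_3)$, with $\check\xi_1\in W^{1,2}(I)$ and $\check\xi_a\in W^{2,2}(I)$.

\begin{lemma}\label{lem:compact}
Let $\bu_\e\in\mathcal A_\e$ and $(\hat\bE_\e,\check\bE_\e)\weak(\hat\bE,\check\bE)$ in $Y$. Then $U_\e\weak U$ in $X$, where $U=(\hat\bu,\check\bu,\vartheta)$ is the only element of $X$ such that
\begin{equation}\label{limident}
\bE\hat\bu=\hat E_{\alpha\beta}\,\be_\alpha\otimes\be_\beta,\qquad
\bE\check\bu=\check E_{11}\,\be_1\otimes\be_1,\qquad
\nabla\vartheta=\curl_0(\check E_{12},\check E_{13})\,\be_1\ \text{ in }\check\Omega^+.
\end{equation}
Moreover, $U\in KL\times BN\times W^{1,2}_D(I)$. If the strains converge strongly, so does $U_\e$.
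\end{lemma}

\begin{proof}
By \eqref{korn} and \eqref{necas}, the map $U\mapsto(\bE\hat\bu,\bE\check\bu,\nabla\vartheta)$ is an isomorphism of $X$ onto a closed subspace of $Y\times W^{-1,2}(\check\Omega^+,\R^3)$. The right-hand sides of \eqref{ident} converge in this space to those of \eqref{limident}, weakly or strongly according as the strains do. This proves the convergence and the uniqueness.

By \eqref{limident}, $\vartheta$ depends only on $x_1$. Averaging the equation for $\vartheta'$ against a function $\psi\in C_c^\infty(\check\omega)$ with integral one, and moving the derivatives onto $\psi$, we find $\vartheta'\in L^2(-L,2L)$. Since $\vartheta=0$ for $x_1>L$, it follows that $\vartheta\in W^{1,2}_D(I)$.

Integrating the equations $(\bE\hat\bu)_{i3}=0$ in $x_3$ gives $\hat\bu\in KL$. Finally, \eqref{d2u3} gives $\partial_2\check u_3=0$. Together with \eqref{limident}, this shows that $\check u_2,\check u_3$ depend only on $x_1$ and that $\partial_a\check u_1=-\check u_a'$. Hence $\check\bu\in BN$.
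\end{proof}

\section{The Junction Conditions}\label{sec:junction}

Along the junction, each body has three displacements and one rotation. For $U\in KL\times BN\times W^{1,2}_D(I)$ these are the following functions of $x_1$:
\[
\hat r:=(\hat\xi_1,\hat\xi_2,\hat\xi_3,\partial_2\hat\xi_3)\big|_{x_2=0},\qquad
\check r:=(\check\xi_1,\check\xi_2,\check\xi_3,\vartheta).
\]
Their relative sizes are governed by the exponents
\[
(s_1,s_2,s_3,s_4):=(k,\ k+w,\ k+h-1,\ k+M-1).
\]
Let $\hat\varrho_n:=\lim\e^{\max\{s_n,0\}}$ and $\check\varrho_n:=\lim\e^{\max\{-s_n,0\}}$. We shall prove that
\begin{equation}\label{junction}
\hat\varrho_n\hat r_n=\check\varrho_n\check r_n\qquad(n=1,\dots,4).
\end{equation}
In other words, $\hat r_n=0$ if $s_n<0$, $\hat r_n=\check r_n$ if $s_n=0$, and $\check r_n=0$ if $s_n>0$.

\subsection{The Conditions on the Displacements}

\begin{lemma}\label{lem:trace}
Let $D$ be a rectangle, let $J,J'$ be bounded open intervals, and let $\delta_\e\to0$ with $\delta_\e J'\subset J$. If $g_\e=g_\e(z,t)$ converges weakly to $g$ in $L^2(D\times J)$ and $\partial_tg_\e$ is bounded in $L^2(D\times J)$, then $g_\e(z,\delta_\e t)\weak g(z,0)$ in $L^2(D\times J')$.
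\end{lemma}

\begin{proof}
We have $g_\e\weak g$ in $W^{1,2}(J,L^2(D))$, and evaluation at $0\in\overline J$ is a bounded linear operator on this space. Hence $g_\e(\cdot,0)\weak g(\cdot,0)$ in $L^2(D)$. Moreover,
$\|g_\e(\cdot,\delta_\e t)-g_\e(\cdot,0)\|_{L^2(D)}\le|\delta_\e t|^{1/2}\|\partial_tg_\e\|_{L^2(D\times J)}$.
\end{proof}

For $x$ in the fixed box $\Omega_J:=I\times(-W,W)\times(0,T)$, set
\[
\hat{\mathbf p}_\e(x):=\hat\bu_\e(x_1,\e^wx_2,x_3),\qquad
\check{\mathbf p}_\e(x):=\check\bu_\e(x_1,x_2,\e^{1-h}x_3).
\]
Both fields describe $\bu_\e$ at the point $(x_1,\e^wx_2,\e x_3)$ of $\Omega_{J\e}$. Therefore
\begin{equation}\label{match}
\e^{s_n}\hat p_{n\e}=\check p_{n\e}\quad\text{in }\Omega_J\qquad(n=1,2,3).
\end{equation}

\begin{lemma}\label{lem:disp}
Under the assumptions of Lemma \ref{lem:compact}, \eqref{junction} holds for $n=1,2,3$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:trace}, $\hat{\mathbf p}_\e\weak\hat\bu(x_1,0,x_3)$ and $\check{\mathbf p}_\e\weak\check\bu(x_1,x_2,0)$ in $L^2(\Omega_J)$. Multiplying \eqref{match} by $\e^{\max\{-s_n,0\}}$ and passing to the limit, we get $\hat\varrho_n\hat u_n(x_1,0,x_3)=\check\varrho_n\check u_n(x_1,x_2,0)$. Both sides are affine in $(x_2,x_3)$, and their constant terms are the two sides of \eqref{junction}.
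\end{proof}

\subsection{The Condition on the Torsion Angle}

\begin{lemma}\label{lem:angle}
Under the assumptions of Lemma \ref{lem:compact}, \eqref{junction} holds for $n=4$.
\end{lemma}

\begin{proof}
In the junction region, we compute $\partial_3u_{2\e}$ from the plate and $\partial_2u_{3\e}$ from the stiffener. Their sum is twice the shear strain:
\begin{equation}\label{shear}
\e^{-1}\,\partial_3\hat p_{2\e}+\e^{-k-M}\big(\e^{-m}\partial_2\check p_{3\e}\big)=2\hat E_{23\e}(x_1,\e^wx_2,x_3)\quad\text{in }\Omega_J.
\end{equation}
By the previous proof, $\partial_3\hat p_{2\e}\to\partial_3\hat u_2(x_1,0,x_3)=-\hat r_4$ in the sense of distributions.

To treat the second term, let $\langle\cdot\rangle$ denote the mean over $x_2\in(-W,W)$, and put $g_\e:=\e^{-m}(\check u_{3\e}-\langle\check u_{3\e}\rangle)$. By \eqref{d2u3}, $\partial_2g_\e\weak\vartheta$ in $L^2(\check\Omega)$. Since $\langle g_\e\rangle=0$, integration in $x_2$ gives $g_\e\weak x_2\vartheta$. Also, $\partial_3g_\e=\e^{2h-m}(\check E_{33\e}-\langle\check E_{33\e}\rangle)$ is bounded in $L^2(\check\Omega)$. Lemma \ref{lem:trace} then gives $g_\e(x_1,x_2,\e^{1-h}x_3)\weak x_2\vartheta$ in $L^2(\Omega_J)$. Differentiating in $x_2$, we find that $\e^{-m}\partial_2\check p_{3\e}\to\vartheta=\check r_4$ in the sense of distributions.

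The right-hand side of \eqref{shear} is $O(\e^{-w/2})$ in $L^2(\Omega_J)$. The number $\sigma:=\max\{1,k+M\}$ exceeds $w/2$: this is clear if $w<2$, and otherwise $k>0$ and $\sigma>w$. Multiplying \eqref{shear} by $\e^\sigma$ and passing to the limit, we obtain $-\hat\varrho_4\hat r_4+\check\varrho_4\check r_4=0$.
\end{proof}

\subsection{The Different Regimes}

The admissible limit triples form the linear space
\[
\mathcal A:=\{U\in KL\times BN\times W^{1,2}_D(I):\ \eqref{junction}\text{ holds}\}.
\]
This is the same space as in \cite{PSP}. There the first two conditions contain $\hat r_1-\frac T2\hat r_3'$ and $\hat r_2-\frac T2\hat r_4$ in place of $\hat r_1$ and $\hat r_2$, but the extra terms vanish. Indeed, if $\hat\varrho_1=1$ then $s_3<0$, so $\hat r_3=0$; and if $\hat\varrho_2=1$ then $s_4<0$, so $\hat r_4=0$.

The signs of $s_1,\dots,s_4$ can be combined in nine ways when $w>h$, in seven when $w=h$, and in seven when $w<h$. These are the twenty-three cases of \cite{PSP}. We shall not need to list them.

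\section{The Limit Stored Energy}\label{sec:limit}

Minimizing $f$ with respect to the remaining components, one finds that for all $\mathbf A\in\Sym$
\begin{equation}\label{relax}
\begin{aligned}
f(\mathbf A)&\ge\hat f_0(\mathbf A):=\frac{\mathsf E}{2(1-\nu^2)}\big(A_{11}^2+A_{22}^2+2\nu A_{11}A_{22}+2(1-\nu)A_{12}^2\big),\\
f(\mathbf A)&\ge\check f_0(\mathbf A):=\frac{\mathsf E}2A_{11}^2+2\mu\big(A_{12}^2+A_{13}^2\big).
\end{aligned}
\end{equation}
Equality holds in the first line if $A_{\alpha3}=0$ and $A_{33}=-\frac\nu{1-\nu}A_{\alpha\alpha}$. It holds in the second if $A_{23}=0$ and $A_{22}=A_{33}=-\nu A_{11}$.

The shear strain produced by a unit twist is the field on $\check\omega$
\[
\btau=(\tau_2,\tau_3):=\begin{cases}
(0,\ x_2)&\text{if }w>h,\\
\frac12\big(\partial_2\Phi-x_3+\frac H2,\ \partial_3\Phi+x_2\big)&\text{if }w=h,\\
(\frac H2-x_3,\ 0)&\text{if }w<h.
\end{cases}
\]
Here $\Phi\in W^{1,2}(\check\omega)$ is the torsion function, that is, the function with zero mean for which $\btau$ is orthogonal in $L^2(\check\omega,\R^2)$ to all gradients. In each case $\curl_0\btau=1$.

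\begin{lemma}\label{lem:torsion}
Under the assumptions of Lemma \ref{lem:compact},
\[
\int_{\check\Omega}\big(\check E_{12}^2+\check E_{13}^2\big)\diff x\ge\int_{\check\Omega}|\vartheta'\btau|^2\diff x.
\]
\end{lemma}

\begin{proof}
By \eqref{limident}, $\bgamma:=(\check E_{12},\check E_{13})-\vartheta'\btau$ satisfies $\curl_0\bgamma=0$. For $\varphi\in C_c^\infty(I)$, the same is true of $\bar\bgamma:=\int_I\varphi\,\bgamma\diff x_1\in L^2(\check\omega,\R^2)$. Thus $\bar\gamma_3$ is independent of $x_2$ if $w>h$, and $\bar\gamma_2$ is independent of $x_3$ if $w<h$. If $w=h$, then $\bar\bgamma$ is curl-free on a rectangle, hence the gradient of a $W^{1,2}$ function. In each case $\bar\bgamma$ is orthogonal to $\btau$. Letting $\varphi\to\vartheta'$ in $L^2(I)$, we see that $\bgamma$ is orthogonal to $\vartheta'\btau$, and the inequality follows.
\end{proof}

For $U=(\hat\bu,\check\bu,\vartheta)\in\mathcal A$ we define $Z(U):=(\hat\bZ,\check\bZ)\in Y$ by
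\[
\begin{aligned}
\hat\bZ&:=\bE\hat\bu-\frac\nu{1-\nu}\,\partial_\alpha\hat u_\alpha\,\be_3\otimes\be_3,\\
\check\bZ&:=\partial_1\check u_1\diag(1,-\nu,-\nu)+\vartheta'\tau_a\,(\be_1\otimes\be_a+\be_a\otimes\be_1).
\end{aligned}
\]
The limit stored energy is
\begin{equation}\label{limitenergy}
\begin{aligned}
\mathcal W(U)&:=\int_{\hat\Omega}f(\hat\bZ)\diff x+\int_{\check\Omega}f(\check\bZ)\diff x\\
&\phantom{:}=\int_{\hat\Omega}\hat f_0(\bE\hat\bu)\diff x+\int_{\check\Omega}\Big(\frac{\mathsf E}2(\partial_1\check u_1)^2+2\mu|\vartheta'\btau|^2\Big)\diff x
\end{aligned}
\end{equation}
for $U\in\mathcal A$, and $\mathcal W(U):=+\infty$ for $U\in X\setminus\mathcal A$.

\begin{theorem}\label{thm:main}
For all $w>0$ and $0<h<1$, the functionals $\mathcal W_\e$ $\Gamma$-converge to $\mathcal W$ in the following sense.
\begin{enumerate}
\item[(a)] (Liminf inequality) If $\bu_\e\in\mathcal A_\e$ and $U_\e\weak U$ in $X$, then $\liminf\mathcal W_\e(\bu_\e)\ge\mathcal W(U)$.
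\item[(b)] (Recovery sequence) For every $U\in\mathcal A$ there are $\bu_\e\in\mathcal A_\e$ such that $U_\e\to U$ strongly in $X$ and $\mathcal W_\e(\bu_\e)\to\mathcal W(U)$.
\end{enumerate}
\end{theorem}

\begin{proof}
\textbf{(a) Liminf inequality.}
Passing to a subsequence, we may assume that the liminf is a finite limit and that $(\hat\bE_\e,\check\bE_\e)\weak(\hat\bE,\check\bE)$ in $Y$. By Lemmas \ref{lem:compact}, \ref{lem:disp} and \ref{lem:angle}, $U$ belongs to $\mathcal A$ and satisfies \eqref{limident}. The weights in \eqref{energy} are bounded and tend to $1$ almost everywhere, so $\hat\chi_\e^{1/2}\hat\bE_\e\weak\hat\bE$ and $\check\chi_\e^{1/2}\check\bE_\e\weak\check\bE$. Weak lower semicontinuity, \eqref{relax}, \eqref{limident} and Lemma \ref{lem:torsion} give
\[
\lim\mathcal W_\e(\bu_\e)\ge\int_{\hat\Omega}\hat f_0(\hat\bE)\diff x+\int_{\check\Omega}\check f_0(\check\bE)\diff x\ge\mathcal W(U).
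\]

\medskip\noindent
\textbf{(b) Recovery sequence.}
Let $\mathcal S\subset Y$ be the set of strong limits of the scaled strains $(\hat\bE_\e,\check\bE_\e)$ of sequences $\bu_\e\in\mathcal A_\e$. A point lies in $\mathcal S$ exactly when its distance from the linear space of scaled strains of $\mathcal A_\e$ tends to zero. Hence $\mathcal S$ is a closed linear subspace of $Y$ (a lower limit in the sense of \cite{Mosco}).

It suffices to prove that $Z(U)\in\mathcal S$. Indeed, suppose that the scaled strains of $\bu_\e$ converge strongly to $Z(U)$. Then the energies converge by \eqref{energy}. Moreover, $U$ solves \eqref{limident} with $(\hat\bE,\check\bE)=Z(U)$, because $\curl_0\btau=1$ and $\vartheta(L)=0$. Thus $U_\e\to U$ by Lemma \ref{lem:compact}.

We shall use the following remark. For $\bxi\in\Xi$, the field $y\mapsto\bK\bxi(y)$ is defined on all of $\Omega_\e$, its strain components $E_{i3}$ vanish, and
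\begin{equation}\label{KLscale}
\text{its scaled strain in the plate is }\ \bE\bK(\xi_1,\xi_2,\e\xi_3).
\end{equation}

\medskip\noindent
\emph{Step 1: fields that vanish on the junction.} We claim that $\mathcal S$ contains:
\begin{enumerate}
\item[(i)] $(\bE\bK\bxi,\mathbf 0)$, if $\bK\bxi\in KL$ and $\xi_1,\xi_2,\xi_3,\partial_2\xi_3$ vanish on $x_2=0$;
\item[(ii)] $(g\,\be_3\otimes\be_3,\mathbf 0)$, if $g\in L^2(\hat\Omega)$;
\item[(iii)] $(\mathbf 0,(g_0+x_2g_1)\,\be_3\otimes\be_3)$, if $g_0,g_1\in L^2(I\times(0,H))$ are functions of $(x_1,x_3)$.
\end{enumerate}
Since $\mathcal S$ is closed, it is enough to consider dense sets of data. In each case we define $\bu_\e$ on one of the two bodies. For small $\e$ it vanishes on $\Omega_{J\e}$, and we extend it by zero to the other body.

For (i), translate the two halves $\bxi|_{\pm x_2>0}$ by $\pm\delta$ in the direction $x_2$ and fill the gap with zero. Since the traces vanish, the result lies in $\Xi$, and it tends to $\bxi$ as $\delta\to0$. We may therefore assume that $\bxi=\mathbf 0$ near $x_2=0$. Then $\bu_\e:=\bK(\xi_1,\xi_2,\xi_3/\e)$ works, by \eqref{KLscale}.

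For (ii), let $g\in C_c^\infty(\hat\Omega\setminus\{x_2=0\})$ and take $\hat\bu_\e:=\e^2\big(\int_0^{x_3}g\big)\be_3$. By \eqref{ident}, $\hat\bE_\e=g\,\be_3\otimes\be_3+O(\e)$.

For (iii), let $g_0,g_1\in C_c^\infty(I\times(0,H))$. Let $p,q$ be the solutions of $\partial_3p=g_0$ and $\partial_3^2q=g_1$ that vanish near $x_3=0$, and take
\[
\check\bu_\e:=\e^{2h}\,(x_2\partial_1q,\ -q,\ p+x_2\partial_3q).
\]
Then $(\bE\check\bu_\e)_{i2}=0$ for $i=1,2,3$, and \eqref{ident} gives $\check\bE_\e=(g_0+x_2g_1)\,\be_3\otimes\be_3+O(\e^h)$.

\medskip\noindent
\emph{Step 2: the field that crosses the junction.} Let $U\in\mathcal A$ be such that $\hat r$ and $\check r$ are smooth on $\overline I$ and vanish near $L$. Define amplitudes $r=(r_1,\dots,r_4)$, depending on $\e$, by
\[
(r_1,r_2,\e r_3,\e r_4)_n:=\begin{cases}\hat r_n&\text{if }s_n\ge0,\\ \e^{-s_n}\check r_n&\text{if }s_n<0.\end{cases}
\]
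The junction conditions \eqref{junction} are exactly what is needed to have
\begin{equation}\label{amplitudes}
(r_1,r_2,\e r_3,\e r_4)\to\hat r
\qquad\text{and}\qquad
\e^k(r_1,\e^wr_2,\e^hr_3,\e^Mr_4)\to\check r,
\end{equation}
uniformly with all derivatives. Set
\[
\bzeta[r](y_1,y_2):=\Big(r_1-y_2r_2',\ \ r_2-\nu y_2r_1'+\frac\nu2y_2^2r_2'',\ \ r_3+y_2r_4-\frac\nu2y_2^2r_3''\Big).
\]
The terms containing $\nu$ are the lateral contraction in Saint-Venant's solutions for extension and bending. The four traces of $\bzeta[r]$ on $y_2=0$ are $r_1,\dots,r_4$. With $\ell:=r_1'-y_2r_2''-y_3r_3''$, the nonzero strain components of $\bK\bzeta[r]$ are
\begin{equation}\label{strainK}
\begin{gathered}
E_{11}=\ell-y_2y_3r_4''+\frac\nu2y_2^2y_3r_3'''',\qquad E_{22}=-\nu\ell,\\
E_{12}=-y_3r_4'-\frac\nu2y_2\Big(r_1''-\frac12y_2r_2'''-2y_3r_3'''\Big).
\end{gathered}
\end{equation}

Next we choose a warping function $\Psi\in W^{1,2}(\R\times(0,H))$. Fix $\eta\in C_c^\infty(\R)$ with $\eta(x_2)=x_2$ on $[-W,W]$, and let
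\[
\Psi(x_2,x_3):=\begin{cases}
2\eta(x_2)\,x_3&\text{if }w>h,\\
\text{any $W^{1,2}$ extension of }\ \Phi+x_2(x_3+\frac H2)&\text{if }w=h,\\
H\eta(x_2)&\text{if }w<h.
\end{cases}
\]
In each case
\begin{equation}\label{warp}
\Big(\e^h\big(\tfrac12\partial_2\Psi-x_3\big),\ \tfrac12\e^w\partial_3\Psi\Big)=\e^M\btau\quad\text{in }\check\omega.
\end{equation}
On the whole of $\Omega_\e$ we now define
\begin{equation}\label{recovery}
\bu_\e:=\bK\bzeta[r]+\mathbf z_\e,\qquad
\mathbf z_\e(y):=\e^{w+h}\,\Psi\Big(\frac{y_2}{\e^w},\frac{y_3}{\e^h}\Big)\,r_4'(y_1)\,\be_1 .
\end{equation}
Clearly $\bu_\e\in\mathcal A_\e$. We compute the limits of its scaled strains.

In the stiffener, $y_2=\e^wx_2$ and $y_3=\e^hx_3$. By \eqref{amplitudes}, $\e^kr_1$, $\e^ky_2r_2$ and $\e^ky_3r_3$ are bounded together with their derivatives in $y_1$, and $\e^k\ell\to\partial_1\check u_1$. Likewise, $\e^{k+w+h}r_4''=O(\e^m)$. Hence \eqref{strainK} and \eqref{warp} give, in $L^2(\check\Omega)$,
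\[
\check E_{11\e}=\e^k\ell+O(\e^m),\qquad
\check E_{22\e}=-\nu\e^k\ell,\qquad
(\check E_{12\e},\check E_{13\e})=\e^{k+M}r_4'\,\btau+O(\e^w),
\]
while $\check E_{23\e}=\check E_{33\e}=0$. Therefore $\check\bE_\e\to\check\bZ-\check Z_{33}\,\be_3\otimes\be_3$.

In the plate, \eqref{KLscale} shows that the scaled strain of $\bK\bzeta[r]$ is $\bE\bK\bzeta[(r_1,r_2,\e r_3,\e r_4)]$, which tends to $\bE\bK\bzeta[\hat r]$. The scaled strain of $\mathbf z_\e$ tends to zero. Indeed, with $S_\e:=\R\times(0,\e^{1-h}T)$, the square of its $L^2(\hat\Omega)$ norm is
\[
\frac1\e\int_{\hat\Omega_\e}|\bE\mathbf z_\e|^2\diff y
\lesssim\e^{2k}\|r_4\|_{C^2}^2\int_{S_\e}\Big(\e^{2(w+h)}\Psi^2+\e^{2h}|\partial_2\Psi|^2+\e^{2w}|\partial_3\Psi|^2\Big)\diff x_2\diff x_3 .
\]
We have $\e^{2k}\|r_4\|_{C^2}^2\lesssim\e^{-2M}$ and $\|\Psi\|_{W^{1,2}(S_\e)}\to0$. So every term of the integrand whose coefficient is at most $\e^{2M}$ gives a vanishing contribution. This leaves the third term when $w<h$, which is identically zero, and the second term when $w>h$. For the latter we use $\|r_4\|_{C^2}\lesssim\e^{-1}$ and $\partial_2\Psi=2\eta'(x_2)x_3$, which bound its contribution by a multiple of $\e^{2k-2+2h+3(1-h)}=\e^w$.

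We have proved that
\begin{equation}\label{step2}
\big(\bE\bK\bzeta[\hat r],\ \check\bZ-\check Z_{33}\,\be_3\otimes\be_3\big)\in\mathcal S.
\end{equation}

\medskip\noindent
\emph{Step 3: conclusion.} Let $U$ be as in Step 2. We add to \eqref{step2} the element (i) with $\bxi=\hat\bxi-\bzeta[\hat r]$, the element (ii) with $g=\hat Z_{33}$, and the element (iii) with $g_0+x_2g_1=\check Z_{33}=-\nu\partial_1\check u_1$. The sum is $Z(U)$, which therefore lies in $\mathcal S$.

For a general $U\in\mathcal A$, extend $U$ by zero to $x_1>L$. Choose $\varphi\in C_c^\infty(1,2)$ with integral one, and set
\[
U^\delta(x):=\int\varphi(t)\,U(x+\delta t\,\be_1)\diff t .
\]
This averaging commutes with derivatives, with the traces on $x_2=0$ and with $Z$. Thus $U^\delta$ belongs to $\mathcal A$ and satisfies the assumption of Step 2, and $Z(U^\delta)\to Z(U)$ in $Y$ as $\delta\to0$. Since $\mathcal S$ is closed, $Z(U)\in\mathcal S$.
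\end{proof}

\begin{remark}
Theorem \ref{thm:main} contains \cite[Theorem 6.1]{PSP}, where part (b) is stated for three regimes and with weak convergence. The functional \eqref{limitenergy} is the one obtained there in the proof of the liminf inequality. For $w<h$ it involves the shear strain $(\frac H2-x_3)\vartheta'$, whereas the sequence written for case ii) in \cite{PSP} produces $-x_3\vartheta'$. In \eqref{recovery} the difference is supplied by $\mathbf z_\e$.
\end{remark}

\section{Strong Convergence of Minima and Minimizers}\label{sec:minima}

Let the work of the loads be given by bounded linear functionals $\mathcal L_\e$ on $\mathcal A_\e$. As in \cite[Section 7]{PSP}, we require them to converge continuously to a bounded linear functional $\mathcal L$ on $X$. By this we mean that $\mathcal L_\e(\bu_\e)\to\mathcal L(U)$ along every subsequence on which $\mathcal W_\e(\bu_\e)$ is bounded and $U_\e\weak U$. An example is $\mathcal L_\e(\bu_\e):=\mathcal L(U_\e)$, which covers body forces and distributed torques. Set $\mathcal F_\e:=\mathcal W_\e-\mathcal L_\e$ and $\mathcal F:=\mathcal W-\mathcal L$.

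\begin{theorem}
For all $w>0$ and $0<h<1$, the functionals $\mathcal F_\e$ and $\mathcal F$ have unique minimizers $\bu^\#_\e\in\mathcal A_\e$ and $U^\#\in\mathcal A$. Moreover, $U_\e^\#\to U^\#$ strongly in $X$ and $\mathcal F_\e(\bu_\e^\#)\to\mathcal F(U^\#)$.
\end{theorem}

\begin{proof}
By \eqref{korn} and the Lax--Milgram lemma, $\bu_\e^\#$ exists, is unique, and satisfies $\mathcal L_\e(\bu_\e^\#)=2\mathcal W_\e(\bu_\e^\#)$. These energies are bounded. Otherwise, along a subsequence, the fields $\bu_\e^\#/\mathcal W_\e(\bu_\e^\#)^{1/2}$ would have unit energy and work tending to infinity, contrary to Lemma \ref{lem:compact} and the assumption on the loads.

By Lemma \ref{lem:compact}, every subsequence of $U_\e^\#$ has a weak cluster point. By Theorem \ref{thm:main}, such a point minimizes $\mathcal F$, and the minima converge along the corresponding subsequence. The minimizer is unique because $\mathcal W$ is positive definite on $\mathcal A$. Hence $U_\e^\#\weak U^\#$ and $\mathcal F_\e(\bu_\e^\#)\to\mathcal F(U^\#)$.

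Let $\bu_\e$ be a recovery sequence for $U^\#$. Since $\mathcal F_\e$ is quadratic and $\bu_\e^\#$ is its minimizer,
\[
\mathcal W_\e(\bu_\e-\bu_\e^\#)=\mathcal F_\e(\bu_\e)-\mathcal F_\e(\bu_\e^\#)\to0 .
\]
Lemma \ref{lem:compact} gives $U_\e-U_\e^\#\to0$ in $X$, and $U_\e\to U^\#$ by Theorem \ref{thm:main}(b).
\end{proof}

\end{document}
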